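\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$Q$-manifolds with Koszul--Tate negative part]{A short proof of the normal form theorem for $\Z$-graded $Q$-manifolds with Koszul--Tate negative part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotov, Laurent-Gengoux and Salnikov showed that a Koszul--Tate resolution and a positively graded $Q$-variety on its zero locus can be assembled into a $\Z$-graded $Q$-manifold, uniquely up to diffeomorphism. We give a short proof of this theorem. Once vector fields are filtered by the negative degree of their values, existence and uniqueness follow from one lemma, which uses only the exactness of the resolution. No cohomology of vector fields is computed.
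\end{abstract}

\maketitle

\section*{Introduction}

This note revisits the main theorem of \cite{KLS} (Theorem 3.20 there). It says that a Koszul--Tate resolution $\delta$ of an ideal $I\subset C^\infty(M_0)$ and a positively graded $Q$-variety $(\cK_+,Q_+)$ over $C^\infty(M_0)/I$ come from a $\Z^*$-graded $Q$-manifold, which is unique up to a composition of flows. Our aim is to derive it directly from the definitions.

The proof in \cite{KLS} has four stages. The cohomology of $\mathrm{ad}_\delta$ on the vector fields of the resolution is computed by a diagram chase (Theorem 3.11). Derivations of $C^\infty(M_0)/I$ are lifted, by a recursion, to vector fields commuting with $\delta$ (Proposition 3.13). Both results are extended to the positive variables (Corollaries 3.12 and 3.14). Two further recursions then give existence and uniqueness. An alternative to the first two stages, through an acyclic complex of vector fields, is sketched in Remark 3.16. More recently, Hancharuk and Louis \cite{HL} gave an algorithmic construction over commutative algebras, based on arborescent Koszul--Tate resolutions, and Pi\v{s}talo \cite{P} studied related resolutions by homotopical algebra.

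We dispense with the first three stages by changing the filtration. In \cite{KLS} a vector field $Y$ is graded by how much it \emph{shifts} the negative degree, so the two terms of $[\delta,Y]=\delta Y\pm Y\delta$ have the same order. We look instead at the negative degree of the \emph{values} of $Y$. Then $\delta Y$ is the leading term, and $YT$ is negligible for every operator $T$. The only equations left to solve are $\delta y=c$, where $y$ and $c$ are functions.

The scheme of successive corrections is that of homological perturbation theory \cite{FHST,HT}, as in \cite{KLS}. In the Hamiltonian setting, where the unknown is a function, it is classical to choose a filtration for which only the exactness of $\delta$ on functions is needed; see \cite{FHST} and \cite{FK}. Our filtration is a counterpart of this device for vector fields that need not be Hamiltonian.

Section \ref{sec:prel} fixes notation and checks that the series we use converge. Section \ref{sec:main} contains the theorem and its proof. It ends with an example showing that the chain rule for $Q_+$, which is implicit in \cite{KLS}, has to be part of the definitions. No result of \cite{KLS} is used.

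\section{Notations and preliminaries}\label{sec:prel}

\subsection{Functions}

Let $M_0$ be a smooth manifold, $A=C^\infty(M_0)$, and let $(E_i)_{i\in\Z^*}$ be vector bundles of finite rank over $M_0$. Sections of $E_i^*$ have degree $-i$, and $|f|$ denotes the degree of $f$. Put
$$
\cP=\Gamma\big(S(\oplus_{i\geq1}E_{-i}^*)\big),\quad
\cO_-=\Gamma\big(S(\oplus_{i\geq1}E_{i}^*)\big),\quad
\cO^{p,n}=\cP_p\otimes_A(\cO_-)_{-n}.
$$
Elements of $\cO^{p,n}$ have \emph{positive degree} $p\geq 0$, \emph{negative degree} $n\geq 0$, and degree $p-n$. The algebra of functions of the split $\Z^*$-graded manifold \cite{KS,KLS} is
$$
\cO=\Gamma\big(\tilde S(\oplus_{i\in\Z^*}E_i^*)\big)=\bigoplus_{k\in\Z}\cO_k,
\qquad \cO_k=\prod_{p-n=k}\cO^{p,n}.
$$
Let $F^m$ be the ideal of functions whose components all have $n\geq m$ (so $F^m=\cO$ for $m\leq0$). Let $\cI_+$ be the ideal of functions whose components all have $p\geq1$, and let $\cI_-=F^1$. Then $\cO/\cI_+=\cO_-$ and $\cO/\cI_-=\cP$, and a function of degree $-n$ lies in $F^n$. Limits are taken for the filtration $(F^m)$, for which each $\cO_k$ is complete and separated. We shall work with the closed ideals
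$$
J^m=\cI_+\cap F^m .
$$

For operators $S,T$ on $\cO$ and an ideal $J$, we write $S\equiv T \bmod J$ if $S-T$ has values in $J$. \emph{Such a congruence survives composition on the right with any operator.}

\subsection{Vector fields and their flows}

A \emph{chart} is a coordinate ball $U\subset M_0$ together with frames of all the $E_i^*$. It has finitely many coordinates $z$ in each degree. A \emph{vector field} is a continuous graded derivation $X$ of $\cO$. By Hadamard's lemma and the density of polynomials, it reads $X=\sum_z X(z)\,\partial/\partial z$ in a chart.

Fix a locally finite cover by charts and a subordinate partition of unity $(\chi_U)$. For each pair $a=(U,z)$, put $\xi_a=\chi_U\,\partial/\partial z$, and let $z_a\in\cO$ be $z$ times a cut-off function equal to $1$ near the support of $\chi_U$. Every vector field then satisfies
\begin{equation}\label{eq:frame}
X=\sum_a X(z_a)\,\xi_a .
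\end{equation}
Conversely, any functions $y_a$ of degree $|z_a|+k$ define a vector field $\sum_a y_a\xi_a$ of degree $k$. Indeed, for homogeneous $f$, the smaller of the degrees of $y_a$ and $\xi_af$ tends to $-\infty$ as $a$ runs through the coordinates of a chart, so $\sum_a y_a\,\xi_af$ converges. The sum is continuous because each term maps $F^n$ into $F^{n-|k|}$.

\begin{lemma}\label{lem:shift}
A vector field $X$ of degree $k\in\{0,1\}$ with values in $J^{1-k}$ maps $F^n$ into $F^{n+1-k}$.
\end{lemma}

\begin{proof}
Consider each term of \eqref{eq:frame}. If $|z_a|\geq0$, then $\xi_a$ preserves $F^n$, and $X(z_a)\in F^{1-k}$. If $|z_a|=-j<0$, then $\xi_aF^n\subset F^{n-j}$, while $X(z_a)$ has degree $k-j$ and lies in $\cI_+$, hence in $F^{j+1-k}$.
\end{proof}

So a degree $0$ vector field $Y$ with values in $J^m$, $m\geq1$, raises the filtration. Its flow $e^Y=\sum_r Y^r/r!$ is therefore a filtration-preserving automorphism of $\cO$, with
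\begin{equation}\label{eq:flow}
e^Y\equiv\Id \bmod J^m,\qquad e^Y\equiv \Id+Y \bmod J^{m+1}.
\end{equation}
Given such a vector field $Y_m$ for each $m\geq1$, put $\Psi_m=e^{Y_m}\circ\dots\circ e^{Y_1}$. By \eqref{eq:flow}, $\Psi_m\equiv\Psi_{m-1}\bmod J^m$ and $\Psi_m^{-1}\equiv\Psi_{m-1}^{-1}\bmod F^m$. Hence the infinite composition
\begin{equation}\label{eq:psi}
\Psi=\lim_{m\to\infty}e^{Y_m}\circ\dots\circ e^{Y_1}
\end{equation}
is a diffeomorphism of the graded manifold, and $\Psi\equiv\Id\bmod\cI_+\cap\cI_-$.

\subsection{The negative part and the zero locus}

\begin{deff}
A \emph{Koszul--Tate resolution} of an ideal $I\subset A$ is a degree $+1$ derivation $\delta$ of $\cO_-$, necessarily $A$-linear, such that
$$
\cdots\xrightarrow{\ \delta\ }(\cO_-)_{-2}\xrightarrow{\ \delta\ }(\cO_-)_{-1}\xrightarrow{\ \delta\ }A\longrightarrow A/I\longrightarrow0
$$
is exact.
\end{deff}

Extend $\delta$ to a vector field on $\cO$ that vanishes on $\cP$. Put $\cK_+=\cP/I\cP$, and let $\eps\colon\cO\to\cP\to\cK_+$ be the projection. Since $\cP_p$ is a projective $A$-module, the sequence
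\begin{equation}\label{eq:exact}
\cdots\xrightarrow{\ \delta\ }\cO^{p,2}\xrightarrow{\ \delta\ }\cO^{p,1}\xrightarrow{\ \delta\ }\cO^{p,0}\xrightarrow{\ \eps\ }(\cK_+)_p\longrightarrow0
\end{equation}
is exact for every $p$. In particular, $I\cP_p$ is the image of a vector bundle morphism, so membership in it is a local condition. Thus $\cK_+$ is the algebra of sections of a sheaf, and its derivations restrict to charts.

\begin{deff}\label{def:variety}
A \emph{positively graded $Q$-variety} $(\cK_+,Q_+)$ is given by a degree $+1$ vector field $Q_+$ on $\cK_+$ with $Q_+^2=0$. Here a vector field is a derivation that obeys the chain rule $Q_+\eps=\sum_zQ_+(\eps z)\,\eps\,\partial/\partial z$ in each chart.
\end{deff}

Multiplying by $\chi_U$ and summing, we get
\begin{equation}\label{eq:frame+}
Q_+\eps=\sum_aQ_+(\eps z_a)\,\eps\,\xi_a .
\end{equation}

\begin{rem}\label{rem:chain}
The chain rule is used tacitly in \cite{KLS}, where a derivation of $A/I$ is lifted through its values on coordinates (proof of Proposition 3.13). It is no restriction on the theorem, since every $Q_+$ induced by a vector field on $\cO$ obeys it. By Hadamard's lemma it is automatic when $I$ is the vanishing ideal of a subset. For general $I$, see Example \ref{ex:chain}.
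\end{rem}

\begin{deff}
A degree $+1$ vector field $Q$ on $\cO$, not necessarily of square zero, is \emph{adapted} if
$$
Q\equiv\delta\bmod\cI_+\qquad\text{and}\qquad\eps Q=Q_+\eps .
$$
\end{deff}

The first condition and Lemma \ref{lem:shift} give
\begin{equation}\label{eq:leading}
(Q-\delta)F^n\subset J^n,\qquad\text{and so}\qquad QJ^{n+1}\subset J^n .
\end{equation}

\begin{rem}\label{rem:dictionary}
In \cite{KLS}, the \emph{negative part} and the \emph{zero locus $NQ$-variety} of a $Q$-manifold are the quotients of $(\cO,Q)$ by $\cI_+$ and by $\cI_-+\cO\,Q(\cI_-)$. The negative part is $(\cO_-,\delta)$ exactly when $Q\equiv\delta\bmod\cI_+$. In that case \eqref{eq:leading} shows that the second ideal is $\cI_-+I\cP=\ker\eps$. So a $Q$-structure has negative part $(\cO_-,\delta)$ and zero locus $(\cK_+,Q_+)$ if and only if it is adapted.
\end{rem}

\section{$Q$-manifolds with Koszul--Tate negative part}\label{sec:main}

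\subsection{Existence and uniqueness}

\begin{theorem}[{\cite[Theorem 3.20]{KLS}}]\label{thm:main}
Let $(\cO_-,\delta)$ be a Koszul--Tate resolution of an ideal $I\subset C^\infty(M_0)$, and let $(\cK_+,Q_+)$ be a positively graded $Q$-variety over $C^\infty(M_0)/I$, both split as in Section \ref{sec:prel}.
\begin{enumerate}
\item There is a $Q$-manifold $(M_0,\cO,Q)$ with negative part $(\cO_-,\delta)$ and zero locus $NQ$-variety $(\cK_+,Q_+)$.
\item Any two such structures $Q,Q'$ satisfy $Q'=\Psi Q\Psi^{-1}$, where $\Psi$ is a composition \eqref{eq:psi} of flows of degree $0$ vector fields $Y_m\colon\cO\to F^m$. This diffeomorphism induces the identity on $M_0$, on $\cO_-$ and on $\cK_+$.
\end{enumerate}
\end{theorem}

Both items rest on the following lemma.

\begin{lemma}\label{lem:key}
Let $Q$ be adapted, let $m\geq0$, and let $X$ be a vector field of degree $k$ with values in $J^m$. Assume that $\eps X=0$ and that $QX$ has values in $F^m$. Then there is a vector field $Y$ of degree $k-1$, with values in $J^{m+1}$, such that
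$$
QY\equiv X\bmod J^{m+1}.
$$
\end{lemma}

\begin{proof}
Let $c_a$ be the component of $X(z_a)$ of negative degree $m$. If $m=0$, then $\eps c_a=0$. If $m\geq1$, then by \eqref{eq:leading}, $\delta c_a$ is the component of negative degree $m-1$ of $QX(z_a)$, so $\delta c_a=0$. In both cases \eqref{eq:exact} gives $c_a=\delta y_a$, where $y_a$ has negative degree $m+1$ and the same positive degree as $c_a$ (take $y_a=0$ if $c_a=0$). Thus $y_a\in J^{m+1}$, and $Qy_a\equiv c_a\equiv X(z_a)$ modulo $J^{m+1}$ by \eqref{eq:leading}.

Put $Y=\sum_ay_a\xi_a$. It has values in $J^{m+1}$, and modulo this ideal
\[
QYf=\sum_a\big(Q(y_a)\,\xi_af\pm y_a\,Q\xi_af\big)\equiv\sum_aX(z_a)\,\xi_af=Xf .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:dictionary}, the structures in question are the adapted vector fields of square zero. Note that adding a degree $+1$ vector field with values in $J^1\subset\cI_+\cap\ker\eps$ to an adapted one keeps it adapted.

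\smallskip\noindent\emph{Existence.}
Choose $q_a\in\cP$ of degree $|z_a|+1$ with $\eps q_a=Q_+(\eps z_a)$, taking $q_a=0$ when $|z_a|<0$. All the $q_a$ lie in $\cI_+$, so by \eqref{eq:frame+} the vector field
$$
Q_0=\delta+\sum_aq_a\xi_a
$$
is adapted. Moreover $Q_0^2\equiv\delta^2=0$ modulo $\cI_+=J^0$.

Suppose that $Q_m$ is adapted and that the vector field $X=Q_m^2=\frac12[Q_m,Q_m]$ has values in $J^m$. Then $\eps X=Q_+^2\eps=0$, and $Q_mX=XQ_m$ has values in $J^m$. Let $Y$ be given by Lemma \ref{lem:key}. Then $Q_{m+1}=Q_m-Y$ is adapted, and
$$
Q_{m+1}^2=(X-Q_mY)-YQ_{m+1}\equiv0\bmod J^{m+1}.
$$
The $Q_m$ converge to an adapted vector field $Q$ with $Q\equiv Q_m\bmod J^{m+1}$. By \eqref{eq:leading}, $Q^2\equiv Q_mQ\equiv Q_m^2\equiv0\bmod J^m$ for every $m$. Hence $Q^2=0$.

\smallskip\noindent\emph{Uniqueness.}
Start now from $Q_0=Q$, which is congruent to $Q'$ modulo $J^0$. Suppose that $Q_m$ is adapted, that $Q_m^2=0$, and that $X=Q_m-Q'$ has values in $J^m$. Then $\eps X=0$, and $Q_mX=-Q_mQ'=-XQ'$ has values in $J^m$. Let $Y=Y_{m+1}$ be the degree $0$ vector field given by Lemma \ref{lem:key}, and put $Q_{m+1}=e^YQ_me^{-Y}$. By \eqref{eq:flow} and \eqref{eq:leading},
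$$
Q_{m+1}\equiv Q_me^{-Y}\equiv Q_m-Q_mY\equiv Q_m-X=Q'\bmod J^{m+1}.
$$
So $Q_{m+1}$ is again adapted and of square zero, and the induction continues.

By construction, $\Psi_mQ=Q_m\Psi_m\equiv Q'\Psi_m\bmod J^m$, and in the limit $\Psi Q=Q'\Psi$. Since $\Psi\equiv\Id\bmod\cI_+\cap\cI_-$, it induces the identity on $\cO_-$ and on $\cP$, hence also on $\cK_+$ and on $C^\infty(M_0)$.
\end{proof}

\subsection{A non-example}

The statement would be false if $Q_+$ were allowed to be an arbitrary algebraic derivation. The problem of lifting derivations from quotient algebras is also discussed in \cite{HL}.

\begin{example}\label{ex:chain}
On $M_0=\R$, let $I$ be generated by the flat function $\varphi=e^{-1/x^2}$. Take two generators $\eta,\theta$ of degrees $-1,+1$. As $\varphi$ is not a zero divisor, $\delta=\varphi\,\partial/\partial\eta$ is a Koszul--Tate resolution of $I$.

Let $T\colon A\to\R[[x]]$ be the Taylor expansion at $0$. Let $\lambda\colon\R((x))\to A/I$ send a Laurent series to the class of $\varphi$ times its polar part. Taylor's formula shows that $\lambda(T(u)s)=u\lambda(s)$ for $u\in A$. Since $e^x$ is transcendental over $\R(x)$, the field $\R((x))$ has a derivation $d$ that vanishes on $\R(x)$ and sends $e^x$ to $1/x$. Then $D=\lambda dT$ is a derivation $A\to A/I$. It vanishes on $I$, because $T\varphi=0$.

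The formulas $Q_+u=D(u)\theta$ and $Q_+\theta=0$ thus define a derivation of $\cK_+=(A/I)[\theta]$ of square zero. It satisfies $Q_+x=0$ and $Q_+e^x=(\varphi/x)\theta\neq0$. No vector field $Q$ on $\cO$ induces it, since $Q(e^x)=e^xQ(x)$.
\end{example}

\section*{Conclusion / perspectives}

The proof uses the smoothness of $M_0$ through the expansions \eqref{eq:frame} and \eqref{eq:frame+}, and the Koszul--Tate property through the exact sequence \eqref{eq:exact}. Each step consists in choosing one $\delta$-primitive per coordinate. It may therefore be worth combining the recursion with the explicit homotopies of \cite{HL}, which provide such primitives.

\end{document}
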